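# Minimax Rates for Contrastive Learning with In-Batch Negatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many matched pairs are needed to learn to retrieve the correct item among $K$ candidates, when the negative examples are recycled from the same $n$ pairs. For a class of $M$ scores with range $B$, we show that the InfoNCE minimizer has estimation error of order $\min(K,e^B)\log M/n$ in squared Hellinger risk. In the worst case, no estimator that stays in the class does better, so exponential dependence on the inverse temperature is real. Subtracting one data-driven offset from each item removes it. The corrected score has error of order $(1+K\log n/n)\log M/n$, with no bound on the scores or on the density ratio. This is minimax optimal for $K\le n/\log n$, and optimal among scores up to logarithms for all $K$ when $M\ge4n$. A predictor that inspects the whole candidate list attains $\log M/(n+1)$ for every $K$. All upper bounds allow misspecification.

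**Keywords:** contrastive learning, hubness, InfoNCE, minimax rate, oracle inequality

## 1 Introduction

Embeddings for search and retrieval are commonly trained on matched pairs, such as images and their captions. The standard criterion is the InfoNCE loss (van den Oord et al., 2018), used in SimCLR (Chen et al., 2020) and CLIP (Radford et al., 2021). It asks each query to pick out its partner from the other items of its batch. Generalization bounds were first obtained when each pair comes with its own independent negatives (Saunshi et al., 2019), and their growth in the number of negatives was later reduced or removed (Lei et al., 2023; Whiteley, 2026). Hieu and Ledent (2025) allow reuse of data in the supervised setting. Li et al. (2026) obtain the order $m^{-1/2}+n^{-1/2}$ with $m$ shared negatives drawn independently of the $n$ pairs. They point to the realistic case, in which the negatives of one term are the positives of another, as an important problem.

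We consider this in-batch case. The closest result is Theorem 1 of Lin and Mei (2025), which builds on Oko et al. (2025). It gives an estimation error of order $n^{-1/2}$ for every batch size, provided that the scores and the true density ratio are bounded. Its constant is polynomial in the exponentiated score, hence exponential in the inverse temperature $1/\tau$, and CLIP uses $1/\tau$ as large as 100. To our knowledge, the optimal dependence on the sample size, the number of candidates and the temperature has remained open.

We show that the answer depends on what the learner may output. For correctly specified classes of $M$ unbounded scores, the minimax squared Hellinger risks of $K$-way retrieval are as follows, each truncated at one.

| Output of the learner | Minimax risk |
|---|---|
| a member of the class | $K\log M/n$ |
| any score, $K\le n/\log n$ | $\log M/n$ |
| any score, all $K$, $M\ge 4n$ | $(1+K/n)\log M/n$, within a factor $\log n$ |
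| any function of the query and all candidates | $\log M/n$ |

For scores with range $B\ge1$ and $K\le n$, the factor $K$ in the first row becomes $\min(K,e^B)$. This factor is caused by *hubs*: items that are too rare to appear in training but attract many queries at test time. Hubs are well documented (Radovanović et al., 2010), and subtracting an offset computed from a bank of queries is an established practical remedy (Smith et al., 2017; Bogolin et al., 2022; Chowdhury et al., 2024). We construct a correction of this kind that attains the second and third rows.

The main difficulty is that all terms of a batch share the items in their denominators, and one item can change every term. In the analysis of Cox's partial likelihood, such a denominator is replaced by its expectation to obtain a tractable intermediate function (Kong and Nan, 2014; Kong et al., 2018). Those arguments use a bounded linear predictor. We use a soft quantile in place of the expectation, and compare the risk with the mean of a bounded kernel on pairs of items. A conditioning argument then transfers this mean from the training items to all but a small fraction of new items. The offsets control the remaining fraction.

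## 2 Hub-corrected contrastive estimator

Let $(X,Y)$ be a query and its matching item, with joint law $P$, marginals $\mu$ and $\nu$, and density ratio $r=dP/d(\mu\otimes\nu)$. In the *$K$-way task*, $K\ge2$, a gallery $S=(y_1,\dots,y_K)$ is drawn from $\nu^K$ and an index $J$ is drawn uniformly. The query $X$ is then drawn from $P(\cdot\mid Y=y_J)$. A predictor maps $(X,S)$ to a probability vector $q$ on $\{1,\dots,K\}$. The true posterior of $J$, and the predictor induced by a real-valued score $f$, are
$$
\pi_j=\frac{r(X,y_j)}{\sum_l r(X,y_l)},\qquad q_f(j\mid X,S)=\frac{e^{f(X,y_j)}}{\sum_l e^{f(X,y_l)}}.
$$
We use the excess InfoNCE risk and the squared Hellinger risk,
$$
\mathcal E_K(q)=\mathbb E\log\frac{\pi_J}{q_J},\qquad \mathcal H_K(q)=\mathbb E\sum_{j=1}^K(\sqrt{\pi_j}-\sqrt{q_j})^2,
$$
and write $\mathcal E_K(f)$ and $\mathcal H_K(f)$ when $q=q_f$. We have $\mathcal H_K\le\min(2,\mathcal E_K)$. The top-one retrieval error of $q$ exceeds the Bayes error by at most $\mathbb E\|\pi-q\|_1\le2\mathcal H_K^{1/2}$.

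Let $(X_i,Y_i)_{i=1}^n$ be i.i.d. from $P$, divided into $N=n/m$ batches of size $m\ge 2$. If $\mathcal B(i)$ is the batch containing $i$, the in-batch InfoNCE loss is
$$
l_n(f)=-\frac1n\sum_{i=1}^n\Big[f(X_i,Y_i)-\log\sum_{j\in\mathcal B(i)}e^{f(X_i,Y_j)}\Big].
$$
Let $\hat f$ be an exact or approximate minimizer of $l_n$ over a class $\mathcal F$. We correct it in two steps. Put
$$
L=24\log n,\qquad s=\lfloor m/4\rfloor,\qquad \kappa=L/s,
$$
and suppose that $\kappa\le1/2$.

The first step fixes a scale for each query. Choose one training batch uniformly at random, and let $A$ consist of $s$ of its items, sampled uniformly without replacement. Define $V(x)>0$ and $G$ by
$$
\sum_{y\in A}\frac{e^{\hat f(x,y)}}{e^{\hat f(x,y)}+V(x)}=L,\qquad G(x,y)=\frac{e^{\hat f(x,y)}}{V(x)}. \tag{1}
$$
Thus $V(x)$ is a soft upper quantile of the exponentiated scores.

The second step measures how strongly an item attracts the queries of other items. With $s$ held-out pairs $(\bar X_i,\bar Y_i)$ from $P$, define the *load* of $y$ at offset $b\ge0$ by
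$$
\hat\Lambda(y,b)=\frac1s\sum_{i=1}^s\frac{e^{-b}G(\bar X_i,y)}{1+G(\bar X_i,\bar Y_i)+e^{-b}G(\bar X_i,y)}.
$$
The corrected score is
$$
\tilde f(x,y)=\hat f(x,y)-\hat b(y),\qquad \hat b(y)=\min\{b\ge0:\hat\Lambda(y,b)\le40\kappa\}. \tag{2}
$$
Both steps solve monotone equations in one variable, and neither depends on $K$. For an inner-product score, the correction adds one coordinate to each embedding.

## 3 Theoretical properties

Below, $\lesssim$ and $\gtrsim$ hide absolute constants only.

### 3.1 The Uncorrected Estimator

**Assumption 1.** The spaces are standard Borel and $P\ll\mu\otimes\nu$. We take a version of $r$ with $\int r(x,y)\,\mu(dx)=1$ for every $y$.

**Assumption 2.** The class $\mathcal F$ consists of at most $M$ measurable scores, where $M\ge2$.

**Assumption 3.** The estimator $\hat f\in\mathcal F$ is computed from the training pairs, possibly with extra randomness, and $l_n(\hat f)\le\min_{\mathcal F}l_n+\eta$ for a constant $\eta\ge0$.

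**Assumption 4.** $|f(x,y)-f(x,y')|\le B$ for all $f\in\mathcal F$ and all $x,y,y'$.

Assumption 1 places no bound on $r$ or on the mutual information. Infinite classes are reduced to Assumption 2 by discretization, as in Example 1. Assumption 4 is used only where stated, and $B=\infty$ is allowed. We do not assume that $\mathcal F$ contains an optimal score. The bounds are expressed through
$$
\varepsilon=\min_{f\in\mathcal F}\mathcal E_m(f)+\eta+\frac{2\log M}{n}.
$$

For a finite list $S$ of items, define the misfit
$$
\Phi_f(x;S)=\min_{c\ge0}\sum_{y\in S}\Big\{\sqrt{r(x,y)}-c\,e^{f(x,y)/2}\Big\}^2,\qquad \Phi_f(S)=\int\Phi_f(x;S)\,\mu(dx).
$$
Appendix A.1 shows that, for $S\sim\nu^K$,
$$
K^{-1}\mathbb E\,\Phi_f(S)\le\mathcal H_K(f)\le2K^{-1}\mathbb E\,\Phi_f(S). \tag{3}
$$
Lemma 1 says that $\hat f$ is accurate on the galleries on which it was trained. Theorem 1 gives the cost of passing to a new gallery.

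**Lemma 1.** Let $S_1,\dots,S_N$ be the item lists of the training batches. Under Assumptions 1–3,
$$
\frac1N\sum_{k=1}^N\mathbb E\,\Phi_{\hat f}(S_k)\le m\varepsilon .
$$

**Theorem 1.** Under Assumptions 1–4 with $m=K$,
$$
\mathbb E\,\mathcal H_K(\hat f)\le6\varepsilon+6\{1+\min(K,e^B)\}\frac{\log M}{n}.
$$

**Remark 1.** Suppose, as Lin and Mei (2025) do, that $r$ and all $e^f$ take values in $[1/B_0,B_0]$. Let $\mathcal E_\infty(f)$ be the mean Kullback–Leibler divergence from $P(dy\mid X)$ to the law proportional to $e^{f(X,y)}\nu(dy)$. Then $\mathcal E_\infty(f)\le4B_0^2(2+3\log B_0)\mathcal H_m(f)$. Theorem 1 therefore gives $\mathbb E\,\mathcal E_\infty(\hat f)\le\mathrm{poly}(B_0)\,\varepsilon$, with an estimation term of order $1/n$ in place of $n^{-1/2}$.

### 3.2 The Corrected Estimator

Let $\Lambda(y,b)$ be the expectation of $\hat\Lambda(y,b)$ over the held-out pairs. Lemma 2 shows that few items receive an offset and that the remaining loads are small.

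**Lemma 2.** Under Assumptions 1–3 and $\kappa\le 1/2$, we have $\mathbb E\,\nu\{y:\hat b(y)>0\}\lesssim\varepsilon$. Moreover, for every $y$,
$$
\mathbb P\{\Lambda(y,\hat b(y))>80\kappa\}\le e^{-10L}.
$$

This leads to our main result, in which neither $B$ nor the size of $r$ appears.

**Theorem 2.** Under Assumptions 1–3 and $\kappa\le1/2$, the score (2) satisfies, for every $K\ge2$,
$$
\mathbb E\,\mathcal H_K(\tilde f)\lesssim\Big(1+\frac{K\log n}{m}\Big)\varepsilon .
$$

**Corollary 1.** If Assumption 4 also holds, then
$$
\mathbb E\,\mathcal E_K(\tilde f)\lesssim(B+\log K)\Big(1+\frac{K\log n}{m}\Big)\varepsilon .
$$

**Example 1.** Let $f_w(x,y)=\langle\phi_w(x),\psi_w(y)\rangle/\tau$, with unit-norm encoders, $w\in[-1,1]^p$ and $\tau\le1$. Suppose that the inner product is $\ell$-Lipschitz in $w$ for the maximum norm, with $\ell\ge1$. Then $B=2/\tau$. Round a minimizer of $l_n$ to a grid of mesh $\tau/(\ell n)$. Rounding changes $l_n$ and $\mathcal E_m$ by at most $2/n$. Hence, for $K\le m/\log n$,
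$$
\mathbb E\,\mathcal E_K(\tilde f)\lesssim\Big(\frac1\tau+\log K\Big)\Big\{\inf_w\mathcal E_m(f_w)+\frac{p\log(3\ell n/\tau)}{n}\Big\}.
$$
The dependence on the inverse temperature is linear up to a logarithm.

**Remark 2.** CLIP averages $l_n$ with the loss in which queries and items exchange roles. All the results above hold for that loss, provided that in the definition of $\varepsilon$ we average $\mathcal E_m$ over the two directions and then double $\varepsilon$.

### 3.3 Minimax Rates

A score rates each candidate separately. A predictor that uses the whole test gallery can avoid all dependence on $K$. The following one applies the progressive mixture rule (Yang, 2000; Catoni, 2004) to an artificial sequence of tasks.

Let $W_{n+1}$ be the test gallery, and draw $J_1,\dots,J_n$ independently and uniformly from $\{1,\dots,K\}$. For $t=n,\dots,1$, obtain $W_t$ from $W_{t+1}$ by overwriting entry $J_t$ with $Y_t$. Define probability weights on $\mathcal F$ and a predictor by
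$$
p_k(f)\propto\prod_{t=n-k+1}^{n}q_f(J_t\mid X_t,W_t),\qquad \hat q=\frac1{n+1}\sum_{k=0}^n\sum_{f\in\mathcal F}p_k(f)\,q_f .
$$

**Theorem 3.** Under Assumptions 1 and 2, for all $n$ and $K$,
$$
\mathbb E\,\mathcal E_K(\hat q)\le\min_{f\in\mathcal F}\mathcal E_K(f)+\frac{\log M}{n+1}.
$$

We turn to lower bounds. Call $P$ *correctly specified* if, for some $f\in\mathcal F$, we have $r(x,y)=e^{f(x,y)}/\int e^{f(x,y')}\nu(dy')$ almost everywhere. Then $\min_{\mathcal F}\mathcal E_m=0$ for every $m$. The *worst-case risk* of an estimator based on $n$ pairs is the supremum of $\mathbb E\,\mathcal H_K$ over such $P$.

**Theorem 4.** Let $n,K,M\ge2$. For each statement below there is a class of at most $M$ scores for which it holds.

(a) Every predictor has worst-case risk $\gtrsim\min(1,\log M/n)$. The class satisfies Assumption 4 with $B=1$.

(b) Given $B\in[1,\infty)$, the class satisfies Assumption 4, and every estimator with values in the class has worst-case risk $\gtrsim\min\{1,\min(K,e^B)\log M/n\}$.

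(c) If $M\ge4n$, every estimator that outputs a score has worst-case risk $\gtrsim\min\{1,K\log M/(n^2\log n)\}$.

**Corollary 2.** The minimax risks, maximized over classes of at most $M$ scores, have the orders listed in Section 1.

In terms of sample size, risk $\delta$ requires about $K\log M/\delta$ pairs for a member of the class. For a corrected score with $M\ge 4n$, it requires about $\log M/\delta+(K\log M/\delta)^{1/2}$ pairs, up to logarithms.

For scores with $K>n/\log n$ and $M\ge4n$, our upper and lower bounds still differ by a factor of order at most $\log^2n$. Theorems 1 and 2 multiply the approximation error by a factor larger than one, whereas Theorem 3 does not. The rule $\hat q$ is a statistical benchmark, and we do not claim that it is efficient to compute.

## Appendix

### A.1 Notations

For a query $x$ and a gallery $S$ of size $K$, put $R=\sum_jr(x,y_j)$ and $\rho=\sum_j\{\pi_jq_f(j\mid x,S)\}^{1/2}$. Given $S$, the query has $\mu$-density $R/K$. With $u_j=r(x,y_j)^{1/2}$ and $v_j=e^{f(x,y_j)/2}$, least squares and Lagrange's identity give
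$$
\Phi_f(x;S)=R(1-\rho^2)=\frac{\sum_{j<l}(u_jv_l-u_lv_j)^2}{\sum_jv_j^2}. \tag{4}
$$
Since $K\mathcal H_K(f)=\mathbb E\int2R(1-\rho)\,d\mu$ and $1-\rho\le1-\rho^2\le2(1-\rho)$, this proves (3). By definition, $\Phi_f(x;S)$ does not decrease when items are added. It is unchanged when $e^f$ is multiplied by a positive function of $x$.

Write $h^2(Q,Q')=\int(\sqrt{dQ}-\sqrt{dQ'})^2$. We use $h^2\le\mathrm{KL}$ and the elementary bound
$$
\textstyle\int g\,dQ\le2\int g\,dQ'+2\|g\|_\infty h^2(Q,Q')\qquad(g\ge0). \tag{5}
$$
We also use the following inequality (Birgé and Massart, 1998):
$$
\mathrm{KL}(Q\|Q')\le\big(2+\log\|dQ/dQ'\|_\infty\big)h^2(Q,Q'). \tag{6}
$$

For points $z=(u,v)$ and $z'=(u',v')$ of $[0,\infty)\times(0,\infty)$, define
$$
\theta(z)=\frac{v^2}{1+v^2},\qquad w(z,z')=\frac{(uv'-u'v)^2}{1+v^2+v'^2}.
$$
With $G$ from (1), put
$$
z(x,y)=\big(\sqrt{r(x,y)},\sqrt{G(x,y)}\big),\qquad\theta(x,y)=\theta(z(x,y)),
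$$
$$
\omega(y,y')=\int w\big(z(x,y),z(x,y')\big)\,\mu(dx).
$$
Since $w\le u^2+u'^2$, we have $0\le\omega\le2$.

In Lemmas 2, 4 and 5 and in Theorem 2, we relabel the data after training. We apply independent uniform permutations to the batches and within each batch. Let $Y_1,\dots,Y_m$ then denote the items of the first batch, and take $A=(Y_1,\dots,Y_s)$. These $m$ items are i.i.d. from $\nu$ and are exchangeable given $\hat f$. Lemma 1, whose proof uses none of the technical lemmas, gives
$$
\mathbb E\,\Phi_{\hat f}(Y_{1:m})\le m\varepsilon. \tag{7}
$$
Note also that $\varepsilon\ge1/n$ and $\kappa\ge1/n$.

### A.2 Technical Lemmas

Lemma 3 compares the misfit with the kernel $w$ in both directions.

**Lemma 3.** Let $z_j=(u_j,v_j)$ be finitely many points, and let $\varphi=\min_{c\ge0}\sum_j(u_j-cv_j)^2$.

(i) $\sum_{j<l}w(z_j,z_l)\le2\varphi\sum_j\theta(z_j)$.

(ii) For any random point $z'$,
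$$
\varphi\le3\sum_{j<l}w(z_j,z_l)+\frac{2}{\mathbb E\,\theta(z')}\sum_j\mathbb E\,w(z_j,z').
$$

(iii) For any two points, $u'^2v^2/(1+v^2+v'^2)\le2u^2\theta(z')+2w(z,z')$.

*Proof.* (i) Let $e_j=u_j-cv_j$ at the minimizing $c$. Then $u_jv_l-u_lv_j=e_jv_l-e_lv_j$, so $w(z_j,z_l)\le2e_j^2\theta(z_l)+2e_l^2\theta(z_j)$. Sum over pairs.

(ii) Let $v_l=\max_jv_j$. If $v_l\ge1$, take $c=u_l/v_l$. Since $1+v_j^2+v_l^2\le3v_l^2$, we get $(u_j-cv_j)^2\le3w(z_j,z_l)$ for every $j$.

If $v_l<1$, use $c=u'/v'$, multiply by $\theta(z')$ and take expectations:
$$
\varphi\,\mathbb E\,\theta(z')\le\sum_j\mathbb E\frac{(u_jv'-u'v_j)^2}{1+v'^2}\le2\sum_j\mathbb E\,w(z_j,z').
$$

(iii) Use $(u'v)^2\le2(uv')^2+2(uv'-u'v)^2$. ∎

The next lemma combines the use of mutual information to measure overfitting (Xu and Raginsky, 2017) with the reduction of pairwise dependence by conditioning (Montanari, 2008; Raghavendra and Tan, 2012).

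**Lemma 4.** There is a deterministic $t\in\{s,\dots,2s-1\}$ with the following property. Let $\lambda$ and $\lambda_2$ be the conditional laws of $Y_{t+1}$ and of $(Y_{t+1},Y_{t+2})$ given $\mathcal T=\sigma(\hat f,Y_{1:t})$. Then
$$
\mathbb E\,\mathrm{KL}(\lambda\|\nu)\le\varepsilon,\qquad\mathbb E\,\mathrm{KL}(\lambda_2\|\lambda\otimes\lambda)\le\varepsilon/s.
$$
Moreover, the set $\mathcal G=\{1/2\le d\lambda/d\nu\le2\}$ satisfies $\mathbb E\{\nu(\mathcal G^c)+\lambda(\mathcal G^c)\}\lesssim\varepsilon$.

*Proof.* The $N$ relabeled batches are independent, and each has the same joint law with $\hat f$. Hence $I(\hat f;Y_{1:m})\le\log M/N\le m\varepsilon/2$.

Let $k_t=I(Y_{t+1};\hat f,Y_{1:t})$. By independence of the items and the chain rule, $\sum_{t=0}^{m-1}k_t=I(\hat f;Y_{1:m})$. By exchangeability,
$$
k_{t+1}-k_t=I(Y_{t+2};Y_{t+1}\mid\hat f,Y_{1:t})\ge0.
$$
Since $m-2s\ge m/2$, it follows that $k_{2s}\le\varepsilon$. Some $t\in\{s,\dots,2s-1\}$ therefore has $k_t\le\varepsilon$ and $k_{t+1}-k_t\le\varepsilon/s$. These are the two stated bounds.

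Finally, $1+a\le18(1-\sqrt a)^2$ for $a\ge0$ outside $[1/2,2]$. Thus $\nu(\mathcal G^c)+\lambda(\mathcal G^c)\le18h^2(\lambda,\nu)$. ∎

Since $t\ge s$, the functions $G$, $\theta$ and $\omega$ are determined by $\mathcal T$. Define
$$
\bar\theta(x)=\int\theta(x,y)\,\lambda(dy),\qquad\mathcal X_0=\{x:\kappa/7\le\bar\theta(x)\le4\kappa\},\qquad\Omega=\iint\omega\,d\lambda\,d\lambda.
$$

**Lemma 5.** $\mathbb E\,\mu(\mathcal X_0^c)\le n^{-3}$ and $\mathbb E\,\Omega\lesssim\kappa\varepsilon$.

*Proof.* Let $D=(Y_{t+1},\dots,Y_{t+s})$. Fix $x$ and put $N_x=\sum_{y\in D}\theta(x,y)$. Let $\mathcal I$ be generated by $\hat f$, the unordered pairs $\{Y_i,Y_{t+i}\}$ for $i\le s$, and the other items of the batch. By exchangeability, given $\mathcal I$ the orders within these pairs are independent fair coin flips.

For $\gamma\ge0$, let $\alpha(\gamma)$ and $\delta(\gamma)$ be the sums of $\gamma e^{\hat f(x,y)}/(1+\gamma e^{\hat f(x,y)})$ over $A$ and over $D$, respectively. The function $\alpha+\delta$ is $\mathcal I$-measurable and increases continuously from $0$ towards $2s$. At each of the $2s$ values of $\gamma$ where it is an integer, Hoeffding's inequality gives
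$$
|\alpha-\delta|\le\{10(\alpha+\delta)\log n\}^{1/2}\le(\alpha+\delta)/2+5\log n
$$
except with conditional probability $2n^{-5}$. From one such value up to the next, or beyond the last one, each of $\alpha$ and $\delta$ grows by at most one. Also $10\log n+1\le L/2$. So, except with conditional probability $4sn^{-5}\le n^{-4}$,
$$
\alpha\le3\delta+L/2\quad\text{and}\quad\delta\le3\alpha+L/2\qquad\text{for all }\gamma .
$$
At $\gamma=1/V(x)$ we have $\alpha=L$ and $\delta=N_x$. Hence
$$
\mathbb P\{N_x\notin[L/6,7L/2]\mid\mathcal I\}\le n^{-4}. \tag{8}
$$

Now $s\bar\theta(x)=\mathbb E(N_x\mid\mathcal T)$ and $0\le N_x\le s$. By Markov's inequality, except with probability $n^{-3}$, the event in (8) has probability at most $1/n$ given $\mathcal T$. In that case $L/7\le s\bar\theta(x)\le4L$. Integrating over $x$ proves the first claim.

Inequality (8) also gives $\mathbb E(N_x\mid\mathcal I)\le4L$. Furthermore, $\Phi_{\hat f}(x;D)\le\Phi_{\hat f}(x;Y_{1:m})$, and the latter is $\mathcal I$-measurable. Lemma 3(i), applied to $D$, and (7) yield
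$$
\binom s2\,\mathbb E\int\omega\,d\lambda_2\le2\int\mathbb E\{N_x\Phi_{\hat f}(x;Y_{1:m})\}\,\mu(dx)\le8Lm\varepsilon.
$$
Since $m\le5s$, we get $\mathbb E\int\omega\,d\lambda_2\lesssim\kappa\varepsilon$. By (5) and Lemma 4,
$$
\mathbb E\,\Omega\le2\,\mathbb E\int\omega\,d\lambda_2+4\varepsilon/s\lesssim\kappa\varepsilon.\qquad∎
$$

### A.3 Proof of Lemma 1

Fix $f$, and put $\Delta_f=n\{l_n(f)-l_n(\log r)\}$. Given all the items, the queries are independent, and $X_i$ has $\mu$-density $r(\cdot,Y_i)$. A batch with item list $S$ contributes the factor $\prod_{j=1}^ma_j$ to the conditional expectation of $e^{-\Delta_f/2}$, where
$$
a_j=\int R\,\{\pi_j\,q_f(j\mid x,S)\}^{1/2}\,\mu(dx).
$$
An individual $a_j$ may exceed one. However, $\int R\,d\mu=m$, so (4) gives
$$
\prod_ja_j\le\exp\sum_j(a_j-1)=\exp\Big\{-\int R(1-\rho)\,d\mu\Big\}\le e^{-\Phi_f(S)/2}.
$$
Thus
$$
\mathbb E\exp\Big[\tfrac12\Big\{\sum_k\Phi_f(S_k)-\Delta_f\Big\}\Big]\le1. \tag{9}
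$$
Summing over $f$ and applying Jensen's inequality gives $\mathbb E\sum_k\Phi_{\hat f}(S_k)\le\mathbb E\Delta_{\hat f}+2\log M$. By Assumption 3, $\mathbb E\Delta_{\hat f}\le n\{\min_{\mathcal F}\mathcal E_m+\eta\}$. This proves the lemma.

For Remark 2, let $\Delta_f'$ be the analogous quantity in the reverse direction. The same argument gives $\mathbb Ee^{-\Delta_f'/2}\le1$. With (9), the Cauchy–Schwarz inequality yields
$$
\mathbb E\exp\Big[\tfrac14\Big\{\sum_k\Phi_f(S_k)-\Delta_f-\Delta_f'\Big\}\Big]\le1,
$$
and the lemma follows with the modified $\varepsilon$. The other proofs use the training loss only through this lemma. ∎

### A.4 Proof of Lemma 2

Write $(u,v)=z(x,y)$ and $(u',v')=z(x,y')$. Then
$$
\Lambda(y,0)=\iint\frac{u'^2v^2}{1+v^2+v'^2}\,\mu(dx)\,\nu(dy').
$$
For $y'\in\mathcal G$, use $\nu\le2\lambda$ and Lemma 3(iii). For $y'\notin\mathcal G$, bound the integrand by $u'^2\theta(x,y)$. Since $\bar\theta\le4\kappa$ on $\mathcal X_0$ and $\bar\theta\le1$ everywhere, we obtain $\Lambda(y,0)\le16\kappa+\zeta(y)$, where
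$$
\zeta(y)=4\int_{\mathcal X_0^c}r(x,y)\,\mu(dx)+4\int\omega(y,y')\,\lambda(dy')+\int\!\!\int_{\mathcal G^c}r(x,y')\,\theta(x,y)\,\nu(dy')\,\mu(dx).
$$
Now use $\nu\le2\lambda$ on $\mathcal G$ again, and $\int r(x,y)\,\nu(dy)=1$ for $\mu$-almost every $x$:
$$
\int_{\mathcal G}\zeta\,d\nu\le6\mu(\mathcal X_0^c)+8\Omega+8\kappa\,\nu(\mathcal G^c).
$$
By Lemmas 4 and 5, the expectation of the right side is $\lesssim\kappa\varepsilon$. Markov's inequality on $\mathcal G$, together with the bound on $\nu(\mathcal G^c)$, gives
$$
\mathbb E\,\nu\{y:\Lambda(y,0)>20\kappa\}\lesssim\varepsilon.
$$

Condition on $\hat f$ and $A$. For fixed $y$ and $b$, the variable $s\hat\Lambda(y,b)$ is a sum of independent $[0,1]$-valued variables. If $\Lambda(y,0)\le20\kappa$, Chernoff's inequality gives $\mathbb P\{\hat b(y)>0\}\le e^{-20L/3}\le\varepsilon$. This proves the first claim.

The second claim is immediate if $\Lambda(y,0)\le80\kappa$. Otherwise let $b^*$ solve $\Lambda(y,b^*)=80\kappa$. If $\Lambda(y,\hat b(y))>80\kappa$, then $\hat b(y)<b^*$, and hence $\hat\Lambda(y,b^*)\le40\kappa$. By Chernoff's inequality, this has probability at most $e^{-80L/8}$. ∎

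### A.5 Proof of Theorem 1

Fix $f$, let $S\sim\nu^K$, and put $a=1+\min(K,e^B)$. By (4), $\Phi_f(S)=\sum_{j<l}F_{jl}$, where
$$
F_{jl}=\int\frac{(u_jv_l-u_lv_j)^2}{\sum_iv_i^2}\,d\mu.
$$
Let $S^{(j)}$ omit item $j$. Omitting an item decreases the denominator in (4), so
$$
0\le\Phi_f(S)-\Phi_f(S^{(j)})\le\sum_{l\ne j}F_{jl}\le\int\{u_j^2+R\,q_f(j\mid x,S)\}\,d\mu\le a.
$$
The last step uses $q_f\le\min(1,e^B/K)$ and $\int R\,d\mu=K$. Hence $Z=\Phi_f(S)/a$ and $Z_j=\Phi_f(S^{(j)})/a$ satisfy
$$
0\le Z-Z_j\le1,\qquad\sum_j(Z-Z_j)\le2Z.
$$

We use the standard entropy argument for such self-bounding functions. Suppose that $Z$ is a bounded function of independent variables and that $Z_j$ does not depend on the $j$th one. The modified logarithmic Sobolev inequality (Boucheron et al., 2013, Theorem 6.6) states that
$$
\mathrm{Ent}(e^{-tZ})\le\sum_j\mathbb E\big[e^{-tZ}\{e^{t(Z-Z_j)}-1-t(Z-Z_j)\}\big],
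$$
where $\mathrm{Ent}(U)=\mathbb E\,U\log U-\mathbb EU\log\mathbb EU$. For $0<t\le1$, the right side is at most $2t^2\,\mathbb E(Ze^{-tZ})$.

With $\Psi(t)=-\log\mathbb Ee^{-tZ}$, this reads $\Psi\le t(1+2t)\Psi'$. So $(1+2t)\Psi(t)/t$ is nondecreasing on $(0,1]$. Its limit at zero is $\mathbb EZ$, and therefore $\Psi(1)\ge\mathbb EZ/3$.

By (3) and independence of the batches,
$$
\mathbb E\exp\Big\{\frac{n\mathcal H_K(f)}{6a}-\frac1a\sum_k\Phi_f(S_k)\Big\}\le1.
$$
Sum over $f$, and apply Jensen's inequality and Lemma 1. This gives $n\,\mathbb E\mathcal H_K(\hat f)/(6a)\le n\varepsilon/a+\log M$, as claimed.

For Remark 1, let $\rho_\infty(x)$ be the Hellinger affinity of the two conditional laws. Bound the denominator in (4) by $mB_0$ and take expectations over $S\sim\nu^m$:
$$
\mathbb E\,\Phi_f(x;S)\ge\frac{m-1}{B_0}\{1-\rho_\infty^2(x)\}\int e^{f(x,y)}\nu(dy)\ge\frac{m}{2B_0^2}\{1-\rho_\infty(x)\}.
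$$
The density ratio of the two laws is at most $B_0^3$, so (3) and (6) complete the proof. ∎

### A.6 Proofs of Theorem 2 and Corollary 1

Let $\mathcal G_0=\mathcal G\cap\{\hat b=0\}$ and $\Gamma=\int_{\mathcal G_0^c}\Lambda(y,\hat b(y))\,\nu(dy)$. We have $\lambda\le2\nu$ on $\mathcal G$ and $\Lambda\le1$. Lemmas 2 and 4 therefore give
$$
\mathbb E\{\nu(\mathcal G_0^c)+\lambda(\mathcal G_0^c)\}\lesssim\varepsilon,\qquad\mathbb E\,\Gamma\le80\kappa\,\mathbb E\,\nu(\mathcal G_0^c)+e^{-10L}\lesssim\kappa\varepsilon. \tag{10}
$$
Condition on all the data and on the randomness of the procedure. Define
$$
\tilde z(x,y)=\Big(\sqrt{r(x,y)}\,1_{\mathcal G_0}(y),\ \sqrt{e^{-\hat b(y)}G(x,y)}\Big),\qquad z^\circ(x,y)=\Big(\sqrt{r(x,y)}\,1_{\mathcal G_0}(y),\ \sqrt{G(x,y)}\Big).
$$
Both equal $z(x,y)$ for $y\in\mathcal G_0$. We bound the two integrals
$$
I_1=\iiint w\big(\tilde z(x,y),\tilde z(x,y')\big)\,\nu(dy)\,\nu(dy')\,\mu(dx),
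$$
$$
I_2=\int_{\mathcal X_0}\iint w\big(\tilde z(x,y),z^\circ(x,y')\big)\,\nu(dy)\,\lambda(dy')\,\mu(dx)
$$
by considering four cases.

1. If $y,y'\notin\mathcal G_0$, both integrands vanish.

2. If $y,y'\in\mathcal G_0$, we use $\nu\le2\lambda$. The contributions to $I_1$ and $I_2$ are at most $4\Omega$ and $2\Omega$.

3. If $y\notin\mathcal G_0$ and $y'\in\mathcal G_0$, both integrands equal
$$
\frac{r(x,y')\,e^{-\hat b(y)}G(x,y)}{1+G(x,y')+e^{-\hat b(y)}G(x,y)}.
$$
The contributions are at most $\Gamma$ and $2\Gamma$.

4. If $y\in\mathcal G_0$ and $y'\notin\mathcal G_0$, the contribution to $I_1$ is at most $\Gamma$ by symmetry. By Lemma 3(iii), with the two points exchanged, the integrand of $I_2$ is at most
$$
2r(x,y')\,\theta(x,y)+2w\big(z(x,y),z(x,y')\big).
$$
Since $\bar\theta\le4\kappa$ on $\mathcal X_0$, its contribution is at most $16\kappa\,\lambda(\mathcal G_0^c)+4\Omega$.

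Lemma 5 and (10) now give $\mathbb E(I_1+I_2)\lesssim\kappa\varepsilon$.

Let $S=(y_1,\dots,y_K)$ be a new gallery. For $x\notin\mathcal X_0$, the choice $c=0$ gives $\Phi_{\tilde f}(x;S)\le\sum_jr(x,y_j)$. For $x\in\mathcal X_0$, write $(\tilde u_j,\tilde v_j)=\tilde z(x,y_j)$. Then
$$
\Phi_{\tilde f}(x;S)\le2\sum_{j:\,y_j\notin\mathcal G_0}r(x,y_j)+2\min_{c\ge0}\sum_j(\tilde u_j-c\tilde v_j)^2.
$$
Apply Lemma 3(ii) to the minimum, with $z'=z^\circ(x,y')$ and $y'\sim\lambda$. Here $\mathbb E\,\theta(z')=\bar\theta(x)\ge\kappa/7$. Integrating over $x$ and $S$ gives
$$
K^{-1}\mathbb E_S\,\Phi_{\tilde f}(S)\le\mu(\mathcal X_0^c)+2\nu(\mathcal G_0^c)+3KI_1+\frac{28}{\kappa}I_2.
$$
The expectation of the right side is $\lesssim(1+K\kappa)\varepsilon$. Since $\kappa\le120\log n/m$, Theorem 2 follows from (3).

For Corollary 1, fix $x$. By (1), some $y\in A$ has $\theta(x,y)\le\kappa\le1/2$, and hence $G(x,y)\le2\kappa$. Assumption 4 then gives $G\le2\kappa e^B$ everywhere. So $\hat\Lambda(y,B)\le2\kappa$ and $0\le\hat b\le B$. Consequently $q_{\tilde f}\ge e^{-2B}/K$, and (6) gives
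$$
\mathcal E_K(\tilde f)\le(2+2B+\log K)\,\mathcal H_K(\tilde f).\qquad∎
$$

### A.7 Proof of Theorem 3

Let $U_t=(X_t,W_t,J_t)$ for $t\le n$, and let $U_{n+1}$ be the test task. Each $U_t$ is the same fixed function of $W_{t+1}$ and the triple $(X_t,Y_t,J_t)$. This triple is independent of $U_{t+1},\dots,U_{n+1}$. Hence $U_{n+1},U_n,\dots,U_1$ is a time-homogeneous Markov chain.

Suppose that $W_{t+1}\sim\nu^K$. Given $J_t$, the entries of $W_t$ are then i.i.d. from $\nu$, and $X_t$ is matched to entry $J_t$. By induction, every $U_t$ has the law of the $K$-way task, so the chain is stationary.

Write $q_f(U_t)$ for the probability that $q_f$ gives to the correct index in task $t$, and let
$$
Z_k=\frac1{|\mathcal F|}\sum_{f}\prod_{t=1}^kq_f(U_t),\qquad Z_0=1.
$$
By stationarity, $(U_{n-k+1},\dots,U_{n+1})$ has the law of $(U_1,\dots,U_{k+1})$. The expected test log loss of $\sum_fp_k(f)q_f$ is therefore $\mathbb E\log(Z_k/Z_{k+1})$. By convexity and telescoping, for every $f\in\mathcal F$,
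$$
\mathbb E(-\log\hat q_J)\le\frac{\mathbb E(-\log Z_{n+1})}{n+1}\le\mathbb E\{-\log q_f(U_1)\}+\frac{\log M}{n+1}.
$$
Subtracting $\mathbb E(-\log\pi_J)$ finishes the proof. ∎

### A.8 Proofs of Theorem 4 and Corollary 2

**(a)** We use Assouad's method. Let $d=\lfloor\log_2M\rfloor$ and $\gamma^2=\min(1,d/n)/8$. Let $X=(i,\xi)$ be uniform on $\{1,\dots,d\}\times\{\pm1\}$, and let $Y$ be uniform on $\{\pm1\}$. For $\sigma\in\{\pm1\}^d$, put $r_\sigma=1+\gamma\sigma_i\xi y$ and $f_\sigma=\log r_\sigma$. These scores satisfy Assumption 4 with $B=1$.

Let $\sigma$ and $\sigma'$ differ only at $i$. The laws of the training sample have divergence
$$
\frac{n\gamma}{d}\log\frac{1+\gamma}{1-\gamma}\le\frac{3n\gamma^2}{d}\le\frac38,
$$
so their total variation distance is below $1/2$. Under either law, the test input $(X,S)$ has density at least $1/2$ with respect to $\mu\otimes\nu^K$.

Suppose that the query has first coordinate $i$, and let $\bar y$ be the gallery mean. The two posteriors have affinity $\{(1-\gamma^2)/(1-\gamma^2\bar y^2)\}^{1/2}$. Thus $h^2(\pi,\pi')\ge\gamma^2(1-\bar y^2)$, which has $\nu^K$-mean at least $\gamma^2/2$.

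Every $q$ satisfies $h^2(q,\pi)+h^2(q,\pi')\ge h^2(\pi,\pi')/2$. These queries therefore contribute at least $\gamma^2/(16d)$ to the sum of the two risks. Averaging over $\sigma$ and summing over $i$ gives risk at least $\gamma^2/32$.

**(b)** Let $a=\min(K,e^B)$. If $a<10$, part (a) suffices. Otherwise put $d=\lfloor\log_2M\rfloor$ and $p=1/\{2\max(n,da)\}$.

Take $X$ constant, so that $r=1$. The items are $0$ and $(i,\pm1)$ for $i\le d$. For $\sigma\in\{\pm1\}^d$, let $\nu_\sigma$ give mass $p$ to each $(i,\sigma_i)$ and the remaining mass to $0$. Let $f_\sigma$ equal $B$ on the items $(i,-\sigma_i)$ and zero elsewhere. It vanishes on the support of $\nu_\sigma$, so the model is correctly specified.

Draw $\sigma$ uniformly. Each coordinate is absent from the sample with probability $(1-p)^n\ge1/2$, and is then guessed wrongly with probability $1/2$. Let $h$ be the $\nu_\sigma$-mass of the items on which the selected score equals $B$; call these items hubs. Then $\mathbb Eh\ge pd/4$, and always $h\le1/(2a)$.

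Given the selected score, the true posterior puts expected mass $h$ on hubs. With $N'\sim\mathrm{Bin}(K-1,h)$, the expected predicted mass on hubs is at least
$$
Kh\,\mathbb E\frac{a}{a(1+N')+K}\ge\frac{Kha}{a+aKh+K}\ge\frac{2ha}5 .
$$
Merging indices cannot increase Hellinger distance, and $(\sqrt x-\sqrt y)^2\ge x/2-y$. Hence $\mathcal H_K\ge ha/5-h\ge ha/10$. The average risk is at least $apd/40=\min(1,ad/n)/80$.

**(c)** Let $d=\lfloor\log M/\log(4n)\rfloor\ge1$. If $d>n$ or $K\le n$, part (a) suffices. Otherwise choose an integer $Q$ such that $T=2dQ$ satisfies
$$
8\max(K,n^2/d)\le T\le10\max(K,n^2/d),
$$
and set $e^B=10(n+1)T$.

Queries and items are triples consisting of a block $i\le d$, a cell $k\le Q$ within that block, and a residue in $\mathbb Z_{4n}$. For $\sigma\in\mathbb Z_{4n}^d$, define
$$
f_\sigma\{(i,k,\alpha),(i',k',\beta)\}=B\cdot1\{(i,k)=(i',k'),\ \alpha-\beta\ne\sigma_i\}.
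$$
There are at most $M$ such scores.

Draw $\sigma$ uniformly. In each cell $(i,k)$, independently draw distinct residues $\beta_1,\beta_2$ uniformly, and put $\alpha_1=\beta_2+\sigma_i$ and $\alpha_2=\beta_1+\sigma_i$. Call the query $(i,k,\alpha_j)$ and the item $(i,k,\beta_j)$ *matched*, and call the two items of a cell *twins*. On the resulting $T\times T$ grid, $f_\sigma$ equals $B$ on matched pairs and zero elsewhere.

Let $P$ be proportional to $e^{f_\sigma}$ on this grid. Its marginals are uniform, so it is correctly specified. Draws from $P$ can be generated from grid positions that are independent of $\sigma$ and of the residues. Let $E$ be the event, determined by these positions, that all of the following hold:

1. The training pairs and the test pair are all matched.
2. No training item lies in the cell of the correct test item.
3. No cell in the block of that item has both of its items in the training sample.
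4. The other $K-1$ gallery entries include the twin of the correct item, and no copy of the correct item.

The first three conditions fail with probabilities at most $1/10$, $2n/T\le1/4$ and $Qn^2/T^2\le1/16$. Given the training and test pairs, the fourth has probability at least $(K-1)T^{-1}(1-2/T)^{K-2}\ge3K/(8T)$. Hence $\mathbb P(E)\ge K/(6T)$.

Condition on positions in $E$ and on the training data, and let $i$ be the test block. Each observed cell of this block reveals a uniform residue $\beta$ and an independent difference $\alpha-\beta$ that is uniform on $\mathbb Z_{4n}\setminus\{\sigma_i\}$. So $\sigma_i$ is uniform on the set $U$ of differences not observed in the block, and $|U|\ge3n$.

The test cell is unobserved. Its query has a uniform residue $\alpha$, the twin has residue $\alpha-\sigma_i$, and the correct item has residue $\alpha-\xi$. Here $\xi$ is uniform on $\mathbb Z_{4n}\setminus\{\sigma_i\}$, and $\alpha$ is independent of $(\xi,\sigma_i)$. With probability at least $2/3$ we have $\xi\in U$, and given this event $(\xi,\sigma_i)$ is exchangeable.

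Any score computed from the training data therefore rates the twin at least as high as the correct item with conditional probability at least $1/3$. In that case $q_J\le1/2$, whereas $\pi_J=e^B/(e^B+K-1)\ge9/10$. The average risk is thus
$$
\gtrsim K/T\gtrsim\min(1,Kd/n^2),
$$
which proves (c). ∎

For Corollary 2, the lower bounds follow from Theorem 4, taking $B=\max(1,\log K)$ in (b) for unbounded classes. For members of the class and $K\le n$, apply Theorem 1 to $K\lfloor n/K\rfloor$ pairs; for $K>n$, use $\mathcal H_K\le2$. For scores, apply Theorem 2 to a single batch of $\lfloor4n/5\rfloor$ pairs and hold out the rest. The condition $\kappa\le1/2$ fails only for $n$ below an absolute constant, where $\mathcal H_K\le2$ suffices. For general predictors, apply Theorem 3. ∎

## References

Birgé, L. and Massart, P. (1998). Minimum contrast estimators on sieves: exponential bounds and rates of convergence. *Bernoulli*, 4, 329–375.

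Bogolin, S.-V., Croitoru, I., Jin, H., Liu, Y. and Albanie, S. (2022). Cross modal retrieval with querybank normalisation. *CVPR*. arXiv:2112.12777.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Catoni, O. (2004). *Statistical Learning Theory and Stochastic Optimization*. Springer.

Chen, T., Kornblith, S., Norouzi, M. and Hinton, G. (2020). A simple framework for contrastive learning of visual representations. *ICML*.

Chowdhury, N. et al. (2024). Nearest neighbor normalization improves multimodal retrieval. arXiv:2410.24114.

Hieu, N. M. and Ledent, A. (2025). Generalization analysis for supervised contrastive representation learning under non-IID settings. arXiv:2505.04937.

Kong, S. and Nan, B. (2014). Non-asymptotic oracle inequalities for the high-dimensional Cox regression via Lasso. *Statistica Sinica*, 24, 25–42.

Kong, S., Yu, Z., Zhang, X. and Cheng, G. (2018). High dimensional robust inference for Cox regression models. arXiv preprint.

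Lei, Y., Yang, T., Ying, Y. and Zhou, D.-X. (2023). Generalization analysis for contrastive representation learning. *ICML*. arXiv:2302.12383.

Li, Y., Wei, X., Yang, T. and Ying, Y. (2026). Statistical consistency and generalization of contrastive representation learning. *ICML*. arXiv:2605.02116.

Lin, L. and Mei, S. (2025). A statistical theory of contrastive learning via approximate sufficient statistics. arXiv:2503.17538.

Montanari, A. (2008). Estimating random variables from random sparse observations. *European Transactions on Telecommunications*, 19, 385–403.

Oko, K., Lin, L., Cai, Y. and Mei, S. (2025). A statistical theory of contrastive pre-training and multimodal generative AI. arXiv preprint.

Radford, A. et al. (2021). Learning transferable visual models from natural language supervision. *ICML*.

Radovanović, M., Nanopoulos, A. and Ivanović, M. (2010). Hubs in space: popular nearest neighbors in high-dimensional data. *Journal of Machine Learning Research*, 11, 2487–2531.

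Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*.

Saunshi, N., Plevrakis, O., Arora, S., Khodak, M. and Khandeparkar, H. (2019). A theoretical analysis of contrastive unsupervised representation learning. *ICML*. arXiv:1902.09229.

Smith, S. L., Turban, D. H. P., Hamblin, S. and Hammerla, N. Y. (2017). Offline bilingual word vectors, orthogonal transformations and the inverted softmax. *ICLR*.

van den Oord, A., Li, Y. and Vinyals, O. (2018). Representation learning with contrastive predictive coding. arXiv:1807.03748.

Whiteley, N. (2026). Similarity search generalisation in contrastive learning with InfoNCE loss. arXiv:2607.09405.

Xu, A. and Raginsky, M. (2017). Information-theoretic analysis of generalization capability of learning algorithms. *NeurIPS*.

Yang, Y. (2000). Mixing strategies for density estimation. *Annals of Statistics*, 28, 75–87.
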